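\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hit}{\mathcal H_d(\Gamma)}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\D}{\mathrm D}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Exponential sums and pressure metrics for cusped Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bray, Canary, Kao and Martone that the first fundamental weight defines a Riemannian pressure metric on cusped Hitchin components, and on deformation spaces of irreducible cusped Anosov representations. Non-degeneracy comes from reading one identity between exponential sums at both ends of $\mathbb Z$. The same identity treats the Hilbert length, and the first simple root with no lattice assumption.
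\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper reproves the theorems of Bray, Canary, Kao and Martone \cite{BCKM2} on pressure metrics by one elementary argument. The hard step in constructing such a metric is to exclude a non-zero tangent vector along which all lengths change at a common relative rate. In \cite{BCKM2} this rests on the asymptotic expansions and cross ratio calculus of \cite{BCLS} and, for the simple root, on \cite{BCLS2} and the entropy rigidity theorem of \cite{CZZ2}. We replace these inputs by three short lemmas of linear algebra, proved in Section \ref{spectral}.

Here are the statements. Throughout, $\Gamma\subset\PSL(2,\R)$ is a torsion-free, non-elementary, geometrically finite Fuchsian group, and $\Hit$ is the analytic manifold of conjugacy classes of its Hitchin representations into $\PSL(d,\R)$. Let $\nu(A)$ list the logarithms of the moduli of the eigenvalues of $A$ in decreasing order, and set
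$$\omega_k(\vec x)=x_1+\cdots+x_k,\qquad \alpha_1=2\omega_1-\omega_2,\qquad \omega_H=\omega_1+\omega_{d-1}.$$
For $\phi\in\{\omega_1,\alpha_1,\omega_H\}$, put $\ell^\phi_\gamma(\rho)=\phi(\nu(\rho(\gamma)))$, and let $R_T(\rho)$ be the set of hyperbolic conjugacy classes $[\gamma]$ with $\ell_\gamma^\phi(\rho)\le T$. The entropy and the renormalized intersection are
\begin{align*}
h^\phi(\rho)&=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}{T},\\
J^\phi(\rho,\eta)&=\frac{h^\phi(\eta)}{h^\phi(\rho)}\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{[\gamma]\in R_T(\rho)}\frac{\ell^\phi_\gamma(\eta)}{\ell^\phi_\gamma(\rho)}.
\end{align*}
The \emph{pressure form} $\PP^\phi$ at $\rho$ is the Hessian of $J^\phi(\rho,\cdot)$ at $\rho$.

\begin{theorem}\label{A}
The form $\PP^{\omega_1}$ is an analytic Riemannian metric on $\Hit$, invariant under the mapping class group.
\end{theorem}

The next result is proved in \cite{BCKM2} when $\Gamma$ is a lattice.

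\begin{theorem}\label{B}
The form $\PP^{\alpha_1}$ is an analytic Riemannian metric on $\Hit$, invariant under the mapping class group.
\end{theorem}

Let $C$ be the contragredient involution of $\Hit$. Its fixed set is the \emph{self-dual locus}.

\begin{theorem}\label{C}
A non-zero vector $v$ satisfies $\PP^{\omega_H}(v,v)=0$ if and only if $\D C(v)=-v$. The form $\PP^{\omega_H}$ defines a mapping class group invariant path metric on $\Hit$, analytic and Riemannian away from the self-dual locus.
\end{theorem}

Theorem \ref{A} is a case of the main theorem, which is \cite[Thm.~1.6]{BCKM2} without its genericity hypothesis. Let $\mathcal P^{irr}(\Gamma,d)$ be the space of conjugacy classes of irreducible $P_{\{1,d-1\}}$-Anosov representations of $\Gamma$ into $\PSL(d,\R)$.

Submanifolds are understood to be \emph{type-preserving}: the conjugacy class of the image of each parabolic element is locally constant. This is automatic for Hitchin representations. It is implicit in \cite{BCKM2}, being a hypothesis of the theorem \cite[Thm.~1.3]{CZZ} from which analyticity is deduced there. We use it only for the regularity of the pressure form in Section \ref{form}, and claim no regularity without it.

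\begin{theorem}\label{main}
If $W$ is an analytic submanifold of $\mathcal P^{irr}(\Gamma,d)$, then $\PP^{\omega_1}$ is an analytic Riemannian metric on $W$. It is invariant under every mapping class which preserves $W$.
\end{theorem}

The proof runs as follows. Along a degenerate vector, $\dot\ell_\gamma=K\ell_\gamma$ for all $\gamma$ and some constant $K$. Hence a matrix coefficient $f:\Gamma\to\R$ satisfies $\dot f=Kf\log|f|$. Evaluate this on the powers $\gamma^n$ of a diagonalizable element and look at the terms carrying a factor $n$. Letting $n\to+\infty$ and $n\to-\infty$ gives $K\ell_\gamma=-K\ell_{\gamma^{-1}}$, so $K=0$. Then $\dot f=0$, and irreducibility forces the vector to vanish.

\subsection*{Historical remarks}
For convex cocompact groups the main theorem is due to Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}. The idea of expanding along powers of a diagonalizable element and isolating the terms with a factor $n$ is theirs \cite[\S9]{BCLS}; see also \cite[\S5]{BCS} for Hitchin representations. The saving here is that the identity is exact and holds for all $n\in\mathbb Z$, so no coefficient of an expansion has to be computed. Lemma \ref{identity} is a form of Benoist's formula for spectral radii of products \cite{benoist}. Lemma \ref{graph} is the infinitesimal version of the classical fact that a non-zero matrix coefficient determines an irreducible representation.

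Our treatment of the simple root is in the spirit of \cite[Prop.~7.4]{BCLS2}, and the use of the adjoint representation for the Hilbert length comes from \cite{BCKM2}. Section \ref{form} uses standard methods of Ruelle \cite{ruelle} and Parry--Pollicott \cite{PP}. More recently, Sambarino \cite{sam-asym} determined the degeneracies of all pressure forms on Hitchin components of closed surfaces, using Margulis invariants and affine limit cones.

\section{Background}

\subsection{Linear algebra}
We lift each matrix $\rho(\gamma)$ to $\mathsf{SL}(d,\R)$, continuously in any parameters. The resulting signs affect none of our arguments. A dot denotes the derivative at $t=0$ along a path $\rho_t$.

A matrix $A$ is \emph{proximal} if it has a unique eigenvalue of largest modulus and this eigenvalue is simple. The eigenvalue and its rank one spectral projection $p(A)$ are analytic functions of $A$. Note that $\omega_k(\nu(A))$ is the logarithm of the spectral radius of $\wedge^kA$.

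An \emph{exponential sum} is a function $n\mapsto\sum c_i\mu_i^n$ on $\mathbb Z$, with finitely many distinct \emph{bases} $\mu_i\in\mathbb C^*$ and non-zero coefficients $c_i$. Exponential sums form a ring.

\begin{lemma}\label{sums}
Let $U$ be an exponential sum. Suppose that for each $r>0$ there is an exponential sum $V$ with $nU(n)+V(n)=O(r^n)$ as $n\to+\infty$. Then $U=0$ on $\mathbb Z$.
\end{lemma}

\begin{proof}
If $\mu$ is a base of $U$, take $r<|\mu|$. The rational function $\sum_{n\ge0}(nU(n)+V(n))z^n$ has a double pole at $1/\mu$, although the series converges for $|z|<1/r$.
\end{proof}

\subsection{Thermodynamic Formalism}
Let $(\Sigma^+,\sigma)$ be a topologically mixing one-sided Markov shift on a finite or countable alphabet $\mathcal A$, with the big images and pre-images property. A function $g$ is \emph{locally H\"older} with ratio $\kappa\in(0,1)$ if $|g(x)-g(y)|\le L\kappa^n$, for some $L$, whenever $x$ and $y$ share their first $n\ge1$ letters. The bounded such functions form a Banach space $\mathcal B$. Write $P(g)$ for the pressure, $S_ng=\sum_{i<n}g\circ\sigma^i$, and $\mathcal L_gf(x)=\sum_{\sigma y=x}e^{g(y)}f(y)$.

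\begin{theorem}[Mauldin--Urba\'nski {\cite[Thm.~2.4.6, Cor.~2.7.5]{MU}}, Sarig \cite{sarig}]\label{RPF}
Let $g$ be locally H\"older with ratio $\kappa$, and suppose $\sum_{a\in\mathcal A}\sup_{x_1=a}e^{g(x)}<\infty$. Then $e^{P(g)}$ is a simple eigenvalue of $\mathcal L_g$ on $\mathcal B$, and the rest of the spectrum lies in a smaller disk. The eigenfunction $\varphi_g$ is bounded below by a positive constant. Its normalized product with the eigenmeasure is an invariant probability measure $m_g$ of full support.
\end{theorem}

Fix $b_0\in\mathbb H^2$. We use the codings of the limit set $\Lambda(\Gamma)$ due to Bowen--Series, Dal'bo--Peign\'e, Stadlbauer and Ledrappier--Sarig; see \cite[\S9]{BCKM} and \cite[\S2.3]{BCK}.

\begin{theorem}\label{coding}
There are a shift as above, a map $G:\mathcal A\to\Gamma$ and a continuous map $\omega:\Sigma^+\to\Lambda(\Gamma)$ with $\omega(x)=G(x_1)\omega(\sigma x)$, such that the products $G_n(x)=G(x_1)\cdots G(x_n)$ have the following properties.
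\begin{enumerate}
\item If $\sigma^nx=x$, then $G_n(x)$ is hyperbolic with attracting fixed point $\omega(x)$. Each hyperbolic element has a power conjugate to such a product.
\item The point $G_n(x)b_0$ is uniformly close to the ray from $b_0$ to $\omega(x)$.
\item Each $G(a)$ is a power of one of finitely many parabolic elements, times one of finitely many elements of $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Anosov representations of geometrically finite Fuchsian groups}
Let $\theta\subset\{1,\dots,d-1\}$ be invariant under $k\mapsto d-k$. We take the definition of a $P_\theta$-Anosov representation from \cite{CZZ}, and need only these properties.

\begin{theorem}[Canary--Zhang--Zimmer {\cite[Thms.~1.1, 1.2 and \S2.4]{CZZ}}]\label{anosov}
A $P_\theta$-Anosov representation $\rho$ has continuous equivariant maps $\xi^k:\Lambda(\Gamma)\to\mathrm{Gr}_k(\R^d)$, $k\in\theta$, with $\xi^k(x)\oplus\xi^{d-k}(y)=\R^d$ for $x\ne y$. Moreover, for $k\in\theta$:
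\begin{enumerate}
\item If $\gamma$ is hyperbolic, then $\wedge^k\rho(\gamma)$ is proximal. Its projection $p(\wedge^k\rho(\gamma))$ has image $\wedge^k\xi^k(\gamma^+)$ and kernel the annihilator of $\wedge^{d-k}\xi^{d-k}(\gamma^-)$.
\item If $\gamma$ is parabolic, then $\nu(\rho(\gamma))=0$ and $\rho(\gamma)$ is not diagonalizable over $\mathbb C$.
\item If $\gamma_n^{-1}b_0\to y\in\Lambda(\Gamma)$, then every limit of $\wedge^k\rho(\gamma_n)/\|\wedge^k\rho(\gamma_n)\|$ has rank one, with kernel the annihilator of $\wedge^{d-k}\xi^{d-k}(y)$.
\end{enumerate}
\end{theorem}

From now on either $\theta=\{1,d-1\}$ and $\phi=\omega_1$, or the representations are Hitchin, $\theta=\{1,\dots,d-1\}$ and $\phi\in\{\omega_1,\alpha_1,\omega_H\}$. We write $\phi=\sum_{k\in\theta}a_k\omega_k$ and often drop the superscript $\phi$. The \emph{roof function} of $\rho$ is
$$\tau_\rho(x)=\sum_{k\in\theta}a_k\log\|\wedge^k\rho(G(x_1))e_k\|,$$
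where $e_k$ is a unit vector in $\wedge^k\xi^k(\omega(\sigma x))$. If $\sigma^nx=x$, then $S_n\tau_\rho(x)=\ell_{G_n(x)}(\rho)$. We need the following counting and equidistribution theorem. In the convex cocompact case it goes back to \cite{sam-quant,BCLS}.

\begin{theorem}[Bray--Canary--Kao--Martone {\cite[\S\S10--11]{BCKM}}]\label{roof}
The function $\tau_\rho$ is locally H\"older, and $\inf S_n\tau_\rho\to\infty$. The entropy $h(\rho)$ is the unique solution of $P(-h\tau_\rho)=0$, and $\sum_a\sup_{x_1=a}e^{-s\tau_\rho(x)}<\infty$ for some $0<s<h(\rho)$. If $\rho$ and $\eta$ are $P_\theta$-Anosov and send each parabolic element to conjugate matrices, then
$$J(\rho,\eta)=\frac{\int h(\eta)\tau_\eta\,dm}{\int h(\rho)\tau_\rho\,dm},\qquad\text{where } m=m_{-h(\rho)\tau_\rho}.$$
\end{theorem}

\subsection{Hitchin representations}
A representation is \emph{Hitchin} if it has a continuous equivariant positive map $\xi$ from $\Lambda(\Gamma)$ to the variety of full flags. We use positivity only for triples. If $x,y,z$ are distinct, there is a basis with $b_i\in\xi^i(x)\cap\xi^{d-i+1}(z)$ in which $\xi(y)=Y\xi(z)$ for an upper triangular unipotent matrix $Y$, all of whose minors are positive unless triangularity forces them to vanish.

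\begin{theorem}\label{hitchin}
Let $\rho$ be a Hitchin representation.
\begin{enumerate}
\item {\rm\cite[Thm.~1.4]{CZZ}} It is irreducible and $P_{\{1,\dots,d-1\}}$-Anosov with limit map $\xi$. Hyperbolic elements have real eigenvalues of distinct moduli, and parabolic elements are unipotent with one Jordan block.
\item {\rm\cite{sam-pos}} It is either Zariski dense in $\PSL(d,\R)$ or self-dual.
\end{enumerate}
\end{theorem}

\section{Entropy, intersection and the pressure form}\label{form}

Let $W$ be $\Hit$ or an analytic submanifold of $\mathcal P^{irr}(\Gamma,d)$. Locally $W$ is parametrized by an analytic family $u\mapsto\rho_u$. The tangent vector to a path $\rho_t$ vanishes exactly when $\dot\rho=[X,\rho_0]$ for some matrix $X$. Write $\tau_u=\tau_{\rho_u}$.

\begin{lemma}\label{analytic}
For a suitable ratio $\kappa$, the map $u\mapsto\tau_u-\tau_0$ is analytic from a neighborhood of $0$ to $\mathcal B$.
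\end{lemma}

\begin{proof}
We treat each summand of $\tau_u$ separately. Put $\pi_u=\wedge^k\rho_u$, and let $\xi_u(x)$ be the line $\wedge^k\xi^k_{\rho_u}(\omega(x))$. For $w=x_1\cdots x_n$ put
$$N_w(u)=\pi_u(G_n(x))/\|\pi_0(G_n(x))\|.$$

By Theorem \ref{coding}(2), the ray from $G_n(x)^{-1}b_0$ to $\omega(\sigma^nx)$ passes uniformly close to $b_0$, so its ends cannot converge to a common point of $\Lambda(\Gamma)$. Theorem \ref{anosov}(3) then gives $c>0$ with
\begin{equation}\label{lower}
\|N_w(0)e\|\ge c\quad\text{for all }x,\ n\text{ and unit vectors }e\in\xi_0(\sigma^nx).
\end{equation}
Since $\inf S_n\tau_0\to\infty$, the elements $G_n(x)$ leave each finite set uniformly in $x$. So Theorem \ref{anosov}(3) also lets us fix $n$ with $\|\wedge^2N_w(0)\|<c^2/16$ for all $w$ of length $n$.

Extend $\rho_u$ holomorphically to small complex $u$. For each parabolic element $s$ in Theorem \ref{coding}(3), the matrix $\rho_u(s)$ is conjugate to $\rho_0(s)$ by a matrix analytic in $u$. Hence the $N_a(u)$, $a\in\mathcal A$, are uniformly bounded. So are the $N_w(u)$ for words of length $n$, because \eqref{lower} gives $\|\pi_0(G_n(x))\|\ge c^n\prod\|\pi_0(G(x_i))\|$. By Cauchy's estimates, $N_w(u)\to N_w(0)$ as $u\to0$, uniformly over words of length $1$ or $n$.

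Measure distance in complex projective space by the sine of the angle. For unit vectors $e,e'$ we have
$$\dist([Ne],[Ne'])\le\frac{\|\wedge^2N\|}{\|Ne\|\,\|Ne'\|}\dist([e],[e']).$$
Let $B(x)$ be the closed $\epsilon$-ball about $\xi_0(x)$. Take $\epsilon$ small, and then $u$ small. For each $w$ of length $n$, the map $N_w(u)$ contracts by a factor $1/2$ on the union of the balls $B(\sigma^nx)$ with $x$ beginning with $w$, and sends $B(\sigma^nx)$ into $B(x)$. Therefore
$$\zeta_u(x)=\lim_{j\to\infty}\pi_u(G_{jn}(x))\,\xi_0(\sigma^{jn}x)\in B(x)$$
exists and is holomorphic in $u$. Also $\dist(\zeta_u(x),\zeta_u(y))\le2^{-j}$ if $x$ and $y$ share their first $jn$ letters. For real $u$ and periodic $x$, the lines $\zeta_u(x)$ and $\xi_u(x)$ are attracting fixed points of the same matrix, so they agree. By continuity $\zeta_u=\xi_u$ for real $u$.

Let $q(z)=\sum z_i^2$ and $F(N,[e])=\frac12\log(q(Ne)/q(e))$. The function $F$ is holomorphic, bounded and Lipschitz near the compact set of real pairs with $\|N\|\le1$ and $\|Ne\|\ge c\|e\|$. The summand of $\tau_u(x)$ is
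$$\log\|\pi_0(G(x_1))\|+F(N_{x_1}(u),\zeta_u(\sigma x)).$$
The second term is holomorphic in $u$ for each $x$, and bounded in the norm of $\mathcal B$ for $\kappa=2^{-1/n}$. By Cauchy's estimates its Taylor series converges in $\mathcal B$.
\end{proof}

Let $\mathcal E$ be the Banach space $\mathcal B+\R\tau_0$.

\begin{proposition}\label{variance}
The entropy is analytic on $W$, and $J$ is analytic near the diagonal. Locally there is an analytic map $v\mapsto M_v$ from $\mathsf TW$ to $\mathcal E$ such that, for $v$ based at $\rho$ and $m=m_{-h(\rho)\tau_\rho}$,
$$\PP(v,v)=\frac{\int M_v^2\,dm}{\int h(\rho)\tau_\rho\,dm},\qquad S_nM_v(x)=\D_v(h\ell_{G_n(x)})\ \text{ if }\sigma^nx=x.$$
In particular $\PP$ is analytic and non-negative. If $\PP(v,v)=0$, then there is $K\in\R$ with
\begin{equation}\label{K}
\D_v\ell_\gamma=K\ell_\gamma\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
\end{proposition}

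\begin{proof}
By the summability in Theorem \ref{roof}, the series defining $\mathcal L_g$ converges normally for complex $g$ near $-h(\rho_0)\tau_0$ in $\mathcal E$. So $\mathcal L_g$ is analytic in $g$, with $j$th derivative $f\mapsto\mathcal L_g(\psi^jf)$ in the direction $\psi$. By Theorem \ref{RPF} and perturbation of a simple isolated eigenvalue, $P(g)$, $\varphi_g$ and $\int\psi^j\,dm_g$ are analytic in $(g,\psi)$, and $\D P(g)\psi=\int\psi\,dm_g$. Since $\int\tau_0\,dm_g>0$, Lemma \ref{analytic} and the implicit function theorem show that $h$ is analytic. Theorem \ref{roof} then shows that $J$ is analytic near the diagonal.

Let $\rho_t$ be an analytic path with tangent $v$. Put $g_t=-h(\rho_t)\tau_{\rho_t}$, $g=g_0$ and $\psi=-\dot g$. Differentiating $P(g_t)=0$ twice gives $\int\psi\,dm=0$ and $\int\ddot g\,dm=-\D^2P(g)(\psi,\psi)$. As $J(\rho_0,\rho_t)=\int g_t\,dm/\int g\,dm$, we get
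$$\PP(v,v)=\D^2P(g)(\psi,\psi)\Big/\int h(\rho)\tau_\rho\,dm.$$

Let $Qf=\varphi_g^{-1}\mathcal L_g(\varphi_gf)$, so that $Q1=1$ and $Q$ preserves integrals against $m$. The function $Q\psi\in\mathcal B$ has mean zero. By the spectral gap, $b=\sum_{j\ge1}Q^j\psi$ converges in $\mathcal B$ and is analytic in $v$. Set
$$M=M_v=\psi+b-b\circ\sigma.$$
Then $QM=0$, and $M$ has the same periodic sums as $\psi$. Also $P(g+t\psi)=P(g+tM)$; call this $\chi(t)$. Write the eigenvalue equation as $Q(e^{tM}f_t)=e^{\chi(t)}f_t$ with $\int f_t\,dm=1$. One derivative gives $Q\dot f=\dot f$, so $\dot f=0$. Two derivatives of $e^{\chi(t)}=\int e^{tM}f_t\,dm$ now give $\ddot\chi=\int M^2\,dm$, as required.

If $\PP(v,v)=0$, then $M_v=0$, because $m$ has full support. Hence $\D_v(h\ell_\gamma)=0$ for all hyperbolic $\gamma$, by Theorem \ref{coding}(1). The other lengths vanish identically, so \eqref{K} holds with $K=-\D_v\log h$.
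\end{proof}

A mapping class permutes the hyperbolic conjugacy classes, so it preserves $h$, $J$ and $\PP$. It remains to study \eqref{K}.

\section{The spectral radius pressure metric}\label{spectral}

Let $\rho_t$ be an analytic path of $P_\theta$-Anosov representations whose tangent $v$ satisfies \eqref{K}. The three lemmas of this section allow any of our functionals $\phi=\sum a_k\omega_k$. Fix a hyperbolic element $\beta$. For $k\in\theta$ and $\delta\in\Gamma$, define functions of $t$ by
$$p_k=p(\wedge^k\rho_t(\beta)),\qquad f_k(\delta)=\tr\big(p_k\wedge^k\!\rho_t(\delta)\big).$$
We have $\delta\beta^+\ne\beta^-$, since otherwise discreteness would force $\delta$ to exchange $\beta^\pm$ and have order two. So $f_k(\delta)\ne0$ by transversality.

\begin{lemma}\label{identity}
For all $\delta\in\Gamma$, at $t=0$,
\begin{equation}\label{star}
\sum_ka_k\frac{\dot f_k(\delta)}{f_k(\delta)}=K\sum_ka_k\log|f_k(\delta)|.
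\end{equation}
\end{lemma}

\begin{proof}
Write $\wedge^k\rho_t(\beta)=\lambda(p_k+R)$, where $\lambda$ is the top eigenvalue, $p_kR=Rp_k=0$ and $R$ has spectral radius less than $1$. Then $R^n$ and its derivative tend to $0$. Hence $\lambda^{-n}\wedge^k\rho_t(\beta^n\delta)$ converges, with its derivative, to $p_k\wedge^k\!\rho_t(\delta)$. The limit has rank one and trace $f_k(\delta)\neq0$, so it is proximal. Therefore
$$\ell_{\beta^n\delta}-n\ell_\beta\longrightarrow\sum_ka_k\log|f_k(\delta)|,$$
together with the derivative at $t=0$. Now apply \eqref{K}.
\end{proof}

Suppose that $\gamma$ is hyperbolic, $\rho_0(\gamma)$ is diagonalizable over $\mathbb C$, and $\beta$ shares no fixed point with $\gamma$. Put $g_k(n)=f_k(\gamma^n)$ and $A=\wedge^k\rho_0(\gamma)$. At $t=0$, $g_k$ is an exponential sum. Conjugation by $A$ is diagonalizable, so $\dot A=ZA+[Y,A]$ for some $Y$ and some $Z$ commuting with $A$. The derivative of $A^n$ is then $nZA^n+[Y,A^n]$. Thus, for all $n\in\mathbb Z$,
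$$\dot g_k(n)=nu_k(n)+w_k(n),$$
where $u_k$ and $w_k$ are exponential sums. They are unique by Lemma \ref{sums}.

\begin{lemma}\label{zero}
In this situation, $K=0$ and $\sum_ka_ku_k/g_k=0$ on $\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\Pi=\prod_kg_k$. Put $\delta=\gamma^n$ in \eqref{star} and multiply by $\Pi(n)$. This gives
\begin{equation}\label{exact}
nU(n)+V(n)=K\,\Pi(n)\sum_ka_k\log|g_k(n)|\qquad(n\in\mathbb Z),
\end{equation}
where $U=\Pi\sum a_ku_k/g_k$ and $V=\Pi\sum a_kw_k/g_k$ are exponential sums.

Let $\mu_k$ be the top eigenvalue of $\wedge^k\rho_0(\gamma)$. Its coefficient in $g_k$ is $c_k=\tr(p_k\,p(\wedge^k\rho_0(\gamma)))$, which is non-zero by transversality. So $g_k(n)=c_k\mu_k^n(1+\epsilon_k(n))$, where $\epsilon_k$ is an exponential sum whose bases have modulus less than $1$. Truncating the Taylor series of $\log(1+\epsilon_k)$ shows that, for every $r>0$, the right side of \eqref{exact} is
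$$nK\ell_\gamma\,\Pi(n)+(\text{an exponential sum})+O(r^n)\qquad\text{as }n\to+\infty.$$
By Lemma \ref{sums}, $U=K\ell_\gamma\Pi$ on all of $\mathbb Z$. The same argument for $n\to-\infty$ gives $U=-K\ell_{\gamma^{-1}}\Pi$. Since $\Pi$ does not vanish and $\ell_\gamma+\ell_{\gamma^{-1}}>0$, we conclude that $K=0$ and $U=0$.
\end{proof}

\begin{lemma}\label{graph}
Let $\pi_t$ be a smooth path of representations on a finite-dimensional real vector space $E$, with $\pi=\pi_0$ irreducible. Let $p_t$ be a smooth path of rank one operators. If $\tr(p_t\pi_t(\delta))$ has derivative zero for all $\delta$, then $\dot\pi=[X,\pi]$ for some $X\in\operatorname{End}(E)$.
\end{lemma}

\begin{proof}
Write $p_t=e_t\otimes\chi_t$ with $e_t\in E$ and $\chi_t\in E^*$. Let $T\subset E\oplus E$ be spanned by the pairs $(x,\dot x)$, where $x_t=\pi_t(\delta)e_t$ and $\delta$ ranges over the group. Then $T$ is invariant under the maps
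$$(x,y)\mapsto(\pi(\delta)x,\ \dot\pi(\delta)x+\pi(\delta)y).$$
By hypothesis, $\dot\chi(x)+\chi(y)=0$ on $T$. The first projection of $T$ is a non-zero invariant subspace, so it is $E$. The intersection $T\cap(0\oplus E)$ is an invariant subspace of $\ker\chi$, so it is zero. Hence $T$ is the graph of an operator $X$, and its invariance reads $X\pi(\delta)=\dot\pi(\delta)+\pi(\delta)X$.
\end{proof}

\begin{proposition}\label{rigid}
If $\rho_0$ is irreducible and $v$ satisfies \eqref{K} for $\phi=\omega_1$, then $v=0$.
\end{proposition}

\begin{proof}
By irreducibility, the identity component of the Zariski closure of $\rho_0(\Gamma)$ is reductive. It is non-trivial, and its semisimple elements contain a dense Zariski open subset \cite[\S\S12--13]{borel}. So $\rho_0(\gamma)$ is diagonalizable over $\mathbb C$ for some $\gamma\ne1$. (Under the hypotheses of \cite{BCKM2}, a generic element will do.) By Theorem \ref{anosov}(2), $\gamma$ is hyperbolic. Lemma \ref{zero} gives $K=0$. Then \eqref{star} says that $\dot f_1=0$ on $\Gamma$, and Lemma \ref{graph} gives $v=0$.
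\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{A}]
The form $\PP^{\omega_1}$ is analytic, non-negative and invariant by Section \ref{form}. It is non-degenerate by Propositions \ref{variance} and \ref{rigid}. Theorem \ref{hitchin}(1) shows that this applies to $\Hit$.
\end{proof}

\section{The Hilbert length pressure metric}

In this section $\phi=\omega_H$ and $W=\Hit$.

\begin{proposition}\label{kernel}
If $v\neq0$ satisfies \eqref{K}, then $\D C(v)=-v$. Conversely, if $\D C(v)=-v$, then $\PP(v,v)=0$.
\end{proposition}

\begin{proof}
Let $v$ be based at $\rho$ and satisfy \eqref{K}. By Lemma \ref{zero}, $K=0$. Note that $\ell_\gamma=\ell_\gamma^{\omega_1}+\ell_\gamma^{\omega_1}\circ C$. So if $\rho$ is self-dual, Proposition \ref{rigid} applies to $v+\D C(v)$, and this vector vanishes.

Otherwise $\rho$ is Zariski dense, and $\Ad\rho$ is irreducible on $\mathfrak{sl}(d,\R)$. By \eqref{star}, the function
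$$f_1(\delta)f_{d-1}(\delta)=\tr\big(p(\Ad\rho_t(\beta))\Ad\rho_t(\delta)\big)$$
has derivative zero. By Lemma \ref{graph}, the cocycle $\operatorname{ad}(\dot\rho\rho^{-1})$ is a coboundary in $\operatorname{End}(\mathfrak{sl}(d,\R))$. Projecting onto $\operatorname{ad}(\mathfrak{sl}(d,\R))$ along an $\mathsf{SL}(d,\R)$-invariant complement shows that $\dot\rho\rho^{-1}$ is a coboundary. So $v=0$.

For the converse, the derivative $\D_2J$ in the second variable vanishes on the diagonal, so $\PP=-\D_1\D_2J$. Since $J(\rho,C\eta)=J(\rho,\eta)$, we get $\PP(v,v)=\PP(v,\D C(v))=-\PP(v,v)$.
\end{proof}

To obtain a path metric, \cite[Lem.~5.2]{BCKM2} asserts that it suffices for a form to be definite off a submanifold and on that submanifold's tangent bundle. This fails in general. For
$$(dz-x\,dy)^2+(x^2+y^2)^2(dx^2+dy^2),$$
a helix of radius $\epsilon$ with $dz=x\,dy$ climbs unit height in length $O(\epsilon)$, so the $z$-axis has diameter zero. We use the next lemma instead.

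\begin{lemma}\label{lip}
Let $\gamma$ be hyperbolic, and let $B$ be a compact subset of a chart as in Proposition \ref{variance}. There is $L$ such that $|\D_v(h\ell_\gamma)|^2\le L\,\PP(v,v)$ for all $v$ based in $B$.
\end{lemma}

\begin{proof}
If not, the semianalytic set $\{(v,\epsilon):\PP(v,v)<\epsilon|\D_v(h\ell_\gamma)|^2\}$ has a limit point with $\epsilon=0$. By the curve selection lemma \cite{loj}, there is an analytic arc $(v(t),\epsilon(t))$ with $\epsilon(0)=0$ which lies in this set for small $t>0$.

Now $\D_{v(t)}(h\ell_\gamma)$ is non-zero for small $t>0$, and is a fixed multiple of a periodic sum of $M_{v(t)}$. So $M_{v(t)}=t^jN_t$ for some $j\geq0$, with $N_t$ analytic in $\mathcal E$ and $N_0\ne0$. Then $\D_{v(t)}(h\ell_\gamma)=O(t^j)$. On the other hand, Proposition \ref{variance} shows that $t^{-2j}\PP(v(t),v(t))$ has a positive limit, since $m$ has full support. This contradicts $\epsilon(0)=0$.
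\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Propositions \ref{variance} and \ref{kernel} identify the degenerate vectors. In particular $\PP$ is Riemannian off the self-dual locus $S$, so a point outside $S$ has positive distance from every other point.

Suppose that $\rho\in S$ is at distance zero from $\eta\ne\rho$. The locus $S$ is a closed submanifold whose tangent vectors are fixed by $\D C$. By Proposition \ref{kernel}, the differentials of the functions $h\ell_\gamma$ have no common kernel on $\mathsf T_\rho S$. So these functions separate the points of $S\cap B$, for a small closed coordinate ball $B$ centered at $\rho$ with $\eta\notin B$.

Take paths from $\rho$ to $\eta$ with lengths tending to zero. Their first points on $\partial B$ accumulate at some $\zeta\in\partial B$. Then $\zeta$ is at distance zero from $\rho$, so $\zeta\in S$. By Lemma \ref{lip}, each $h\ell_\gamma$ takes the same value at $\zeta$ and $\rho$. This contradicts the choice of $B$.
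\end{proof}

\section{The (first) simple root pressure metric}

\begin{proof}[Proof of Theorem \ref{B}]
If $d=2$, then $\alpha_1=2\omega_1$ and Theorem \ref{A} applies, so assume $d\ge3$. Let $v$ be degenerate, so that \eqref{K} holds for $\phi=2\omega_1-\omega_2$. Let $\gamma$ be hyperbolic, and choose $\beta$ sharing no fixed point with it. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\rho_t(\gamma)$ in order of decreasing modulus, and put $m_i=\dot\lambda_i/\lambda_i$. In an eigenbasis of $\rho_t(\gamma)$,
$$g_1(n)=\sum_ic_i\lambda_i^n,\qquad g_2(n)=\sum_{j<k}c_{jk}(\lambda_j\lambda_k)^n,$$
where $c_i$ and $c_{jk}$ are the diagonal entries of $p_1$ and $p_2$.

Up to a non-zero factor, a diagonal entry of $p_k$ is the product of a Pl\"ucker coordinate of $\xi^k(\beta^+)$ and one of $\xi^{d-k}(\beta^-)$. Apply positivity to the triples $(\gamma^+,\beta^\pm,\gamma^-)$. These coordinates become minors of a matrix $Y$ formed from its last $k$ or $d-k$ columns, and triangularity does not force such minors to vanish. So all $c_i$ and $c_{jk}$ are non-zero.

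Lemma \ref{zero} gives $2u_1g_2-u_2g_1=0$, that is,
$$\sum_i\sum_{j<k}c_ic_{jk}(2m_i-m_j-m_k)(\lambda_i\lambda_j\lambda_k)^n=0\qquad(n\in\mathbb Z).$$
Suppose that $r$ is the least index with $m_r\ne m_1$. The terms with all indices below $r$ vanish. Among the others, $|\lambda_i\lambda_j\lambda_k|$ is largest only for $(i,j,k)=(1,1,r)$. That term has coefficient $c_1c_{1r}(m_1-m_r)\ne0$, which is impossible.

So the $m_i$ are all equal. Their sum is zero, and hence $\D_v\ell_\gamma^{\omega_1}=m_1=0$. As $\gamma$ was arbitrary, Proposition \ref{rigid} gives $v=0$. Analyticity and invariance were proved in Section \ref{form}.
\end{proof}

\end{document}
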